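# Exponential decay for the Moore–Gibson–Thompson equation with memory from a single energy estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of all four exponential decay theorems of Lasiecka and Wang for the Moore–Gibson–Thompson (MGT) equation with memory. Using one multiplier, we show directly that $e^{\varepsilon t}u$ is bounded. No history-dependent Lyapunov functional, Gronwall lemma or semigroup theory is needed. A change of unknown turns the critical case into a subcritical one. A few more lines recover the later theorem of Conti, Liverani and Pata on nonconvex kernels.

## 1. Introduction

### 1.1 The theorems

Let $H$ be a real Hilbert space with norm $\|\cdot\|$, and let $\mathcal A$ be a self-adjoint operator on $H$ bounded below by a positive constant. Lasiecka and Wang [8] study
$$\tau u'''+\alpha u''+b\mathcal Au'+c^2\mathcal Au-g*\mathcal Aw=0,\qquad (g*f)(t)=\int_0^tg(t-s)f(s)\,ds,$$
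where $\tau,\alpha,b,c>0$. The memory is of type I if $w=u$, of type II if $w=u'$, and of type III if $w=u'+\lambda u$ with $\lambda>0$. With $a=\alpha/\tau$ and $A=\mathcal A/\tau$, the equation reads
$$u'''+au''+A\,(bu'+c^2u-g*w)=0.\tag{1}$$
Put $\varkappa=b-c^2/a$. The equation is *subcritical* if $\varkappa>0$ and *critical* if $\varkappa=0$.

Let $V=D(A^{1/2})$, with norm $|x|=\|A^{1/2}x\|$ and inner product $\langle\cdot,\cdot\rangle$. A *weak solution* is a function $u\in C^1([0,\infty);V)\cap C^2([0,\infty);H)$ that satisfies (1) in the sense of distributions with values in $V^*$. Set
$$F_0=|u|^2+|u'|^2+\|u''\|^2,\qquad (h\circ f)(t)=\int_0^th(s)\,|f(t)-f(t-s)|^2\,ds,\qquad G=\int_0^\infty g.$$

We say that an energy $F$ *decays exponentially* if every initial datum $(u,u',u'')(0)\in V\times V\times H$ gives a unique weak solution and
$$F(t)\le CF(0)e^{-\omega t}\qquad(t\ge0),$$
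with $C,\omega>0$ independent of the datum. The basic hypothesis on the kernel is
$$g\in C[0,\infty)\cap C^1(0,\infty),\qquad g\ge0,\qquad g'\le-c_0g\quad\text{for some }c_0>0.\tag{K}$$

**Theorem 1 (type I).** *Let $w=u$. Assume that $g$ is convex and satisfies* (K)*, that $\varkappa>0$, and that $G<c^2$. Then $F_0+(-g')\circ u$ decays exponentially.*

**Theorem 2 (types II and III).** *Let $w=u'+\lambda u$ with $0\le\lambda<a$. Assume* (K) *and*
$$0<c^2-\lambda G<a(b-G).\tag{2}$$
*Then $F_0+g\circ w$ decays exponentially.*

**Theorem 3 (critical case).** *Let $\varkappa=0$ and $w=u'+au$. Assume* (K) *and $0<G<b$. Then $|w|^2+\|w'\|^2+g\circ w$ decays exponentially, and so does $F_0$.*

These contain the four main theorems of [8], numbered as in the arXiv version. Our energies agree with those of [8] up to constant factors.

- Theorem 1.4 of [8] is Theorem 1.
- Theorem 1.6 of [8] assumes, among other things, that $G\le b-c^2/k$ for some $k\in(c^2/b,a)$. Hence $G<\varkappa$, which is (2) for $\lambda=0$.
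- Theorem 1.8 of [8] assumes $c^2/b<\lambda<a$ and $\lambda G<c^2$. Hence $0<c^2-\lambda G<\lambda(b-G)<a(b-G)$.
- Theorem 1.10 of [8] is contained in Theorem 3. The condition $G>0$ is tacit there. It is necessary, since $b|w|^2+\|w'\|^2$ is conserved when $g\equiv0$.

### 1.2 Previous work

The equation without memory was treated by Kaltenbacher, Lasiecka and Marchand [7].

In the subcritical cases, the proof in [8] has four steps. It builds an energy containing history terms from the multipliers $u''$ and $u'$. It proves that this energy is equivalent to the standard one. It recovers the missing dissipation of $|u|^2$ with the further multiplier $u$. Finally, it applies an integral Gronwall lemma. This is repeated for each type of memory. The critical case is deduced from a cited decay theorem for viscoelastic waves.

The sequel [9] treats type I for general decay rates, replacing convexity by a bound on $g(0)$. Alves, Caixeta, Jorge Silva and Rodrigues [1] treat infinite memory by semigroup methods. According to the account in [5], their condition for type II becomes $G<\varkappa$ for exponential kernels. Dell'Oro, Lasiecka and Pata showed that type I is not exponentially stable in the critical case when $A$ is unbounded [4]. They also showed that, if $A$ has an eigenvalue, type II can be unstable for each $G\in(\varkappa,b)$ [5].

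The strongest form of Theorem 1 that I know is due to Conti, Liverani and Pata [3]. They replace convexity by $g''\ge(a-\delta)g'$ for some $\delta>0$, and they replace $g'\le-c_0g$ by monotonicity and an exponential bound on $g$. Their proof uses a translation semigroup on a history space, multiplier estimates for a family of regularized problems, and a passage to the limit.

### 1.3 What is new

The main contribution is the proof.

1. In the subcritical cases, one energy estimate for $e^{\varepsilon t}u$ replaces the four steps above. For Theorem 1, the only other ingredient is a one-sided bound on the work done by the memory (Section 4).
2. The viscoelastic wave equation with any nonzero kernel satisfying (K) and $G<b$ is a subcritical MGT equation of type II in another unknown. So Theorem 3 follows from Theorem 2, and no decay theorem is cited.
3. Some hypotheses are weakened. Theorems 2 and 3 need no convexity. For type II, the relation between $G$ and $c_0$ required in [8] disappears. Only $G<\varkappa$ remains, and by [5] this threshold cannot be raised. Section 7 recovers the decay theorem of [3] and also allows $\delta=0$.

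The tools are classical. Exponential weights are standard for Volterra equations; see, for example, [2]. The multiplier $u''+ku'$ comes from [7, 8], and a completion of squares like the last one in Section 4 appears in [8]. Lemma 5 is an integrated form of a well-known inequality; see [10, Section 2.2]. The link between MGT and viscoelasticity with an exponential kernel is studied in [6]. All the estimates we use are proved below.

## 2. Two routine reductions

Throughout, $\varepsilon>0$ is small, and in particular $\varepsilon<\min\{c_0/4,\,a/6\}$. The letter $C$ denotes constants, and $o(1)$ denotes quantities that tend to $0$ with $\varepsilon$. Both are independent of time and of the data, and depend on $A$ only through its lower bound. In each case we shall prove
$$F_0(t)\le CF_0(0)e^{-2\varepsilon t}.\tag{3}$$

**The history terms can be ignored.** If $|f(t)|^2\le Le^{-2\varepsilon t}$ for all $t$, and $h\ge0$, then
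$$(h\circ f)(t)\le4Le^{-2\varepsilon t}\int_0^\infty e^{2\varepsilon s}h(s)\,ds.$$
The integral is finite for $h=g$ and for $h=-g'$. Indeed, $g(s)\le Ce^{-c_0s}$, and integration by parts gives
$$\int_0^\infty e^{\sigma s}|g'(s)|\,ds=g(0)+\sigma\int_0^\infty e^{\sigma s}g(s)\,ds<\infty\qquad(0\le\sigma<c_0).\tag{4}$$

**We may assume that $A$ is bounded and $u\in C^3$.** Let $\Pi_n$ be the spectral projection of $A$ for $[0,n]$. On $\Pi_nH$, equation (1) is equivalent to a linear Volterra integral equation for $(u,u',u'')$ with bounded coefficients. Picard iteration gives a unique global solution $u_n\in C^3$ with the projected data.

Estimate (3), applied to $u_n-u_m$, shows that $(u_n,u_n',u_n'')$ converges uniformly in $V\times V\times H$. The limit is a weak solution and inherits all the decay estimates. Conversely, if $u$ is any weak solution, then $\Pi_nu$ solves the projected problem, so $\Pi_nu=u_n$. Thus existence and uniqueness also follow from (3) for bounded $A$.

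## 3. The energy estimate

Put
$$v=e^{\varepsilon t}u,\qquad y=e^{\varepsilon t}w,\qquad g_\varepsilon=e^{\varepsilon t}g,\qquad k=a-3\varepsilon,\qquad z=v'+kv.$$
Then $G_\varepsilon:=\int_0^\infty g_\varepsilon=G+o(1)$. Under (K), we have $g_\varepsilon'\le-(c_0-\varepsilon)g_\varepsilon\le0$.

Passing from $u$ to $v$ replaces $\partial_t$ by $\partial_t-\varepsilon$, and
$$(\partial_t-\varepsilon)^3+a(\partial_t-\varepsilon)^2=\partial_t^3+k\partial_t^2+(3\varepsilon^2-2a\varepsilon)\partial_t+\varepsilon^2(a-\varepsilon).$$
Hence (1) becomes
$$z''+A(Pz+Qv')=A(g_\varepsilon*y),\tag{5}$$
where
$$P=\frac{c^2-b\varepsilon+\varepsilon^2(a-\varepsilon)A^{-1}}{k},\qquad Q=b+(3\varepsilon^2-2a\varepsilon)A^{-1}-P.$$
These operators are symmetric on $V$, and in operator norm $P=c^2/a+o(1)$ and $Q=\varkappa+o(1)$.

Multiplying (5) by $2z'$ in $H$ gives
$$\frac d{dt}\Big(\|z'\|^2+\langle Pz,z\rangle+\langle Qv',v'\rangle\Big)+2k\langle Qv',v'\rangle=2\langle g_\varepsilon*y,z'\rangle.$$
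Fix $T>0$ and write
$$S=|v'(T)|^2+2k\int_0^T|v'|^2\,dt,\qquad M=2\int_0^T\langle g_\varepsilon*y,z'\rangle\,dt.$$
Integration over $[0,T]$ yields
$$\|z'(T)\|^2+\Big(\frac{c^2}a+o(1)\Big)|z(T)|^2+\big(\varkappa+o(1)\big)S\le CF_0(0)+M.\tag{6}$$

**Proposition 4.** *Estimate* (3) *holds for small $\varepsilon$ if there are constants $\mu<c^2/a$ and $\nu<\varkappa$ such that, for all $T$,*
$$M\le\big(\mu+o(1)\big)|z(T)|^2+\big(\nu+o(1)\big)S+CF_0(0).$$

*Proof.* For small $\varepsilon$, inequality (6) gives $\|z'\|^2+|z|^2+|v'|^2\le CF_0(0)$ at all times. Since $v=(z-v')/k$ and $v''=z'-kv'$, the same bound holds for $|v|^2+|v'|^2+\|v''\|^2$. As $u=e^{-\varepsilon t}v$, this gives (3). ∎

It remains only to bound $M$.

## 4. Type I

For $h\in L^1(0,\infty)$ and $f\in C^1([0,T];V)$, put $\bar h=\int_0^\infty h$ and
$$I_h[f]=2\int_0^T\langle h*f,f'\rangle\,dt,\qquad B_h[f]=\int_0^Th(T-s)\Big(2\langle f(s),f(T)\rangle-|f(s)|^2\Big)\,ds.$$
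Both expressions are linear in $h$.

**Lemma 5.** *If $h\ge0$, then $B_h[f]\le\bar h\,|f(T)|^2$. If $h$ is also nonincreasing, then $I_h[f]\le B_h[f]$.*

*Proof.* The first claim follows from $2\langle p,q\rangle-|p|^2\le|q|^2$.

For the second, write $h=\int_0^\infty\mathbf 1_{\{h>\theta\}}\,d\theta$. By Fubini's theorem it suffices to treat $h=\mathbf 1_{(0,r)}$. Extend $f$ by zero to negative times. Then $(h*f)(t)=\int_{t-r}^tf$, and integration by parts gives
$$I_h[f]=2\int_{T-r}^T\langle f(s),f(T)\rangle\,ds-\int_0^T2\langle f(t)-f(t-r),f(t)\rangle\,dt.$$
The last integrand is at least $|f(t)|^2-|f(t-r)|^2$, whose integral is $\int_{T-r}^T|f|^2$. ∎

**Proof of Theorem 1.** Here $y=v$. The kernel $\phi=kg_\varepsilon-g_\varepsilon'$ is nonnegative and integrable. It is also nonincreasing for small $\varepsilon$. Indeed, $g''\ge0$ as a distribution on $(0,\infty)$, so
$$\phi'=(k-2\varepsilon)g_\varepsilon'+\varepsilon^2g_\varepsilon-e^{\varepsilon t}g''\le\big(\varepsilon^2-(k-2\varepsilon)(c_0-\varepsilon)\big)g_\varepsilon\le0.$$

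In $M$, write $z'=v''+kv'$ and integrate the term containing $v''$ by parts. Since $(g_\varepsilon*v)'=g(0)v+g_\varepsilon'*v$, we get
$$M=2\big\langle(g_\varepsilon*v)(T),v'(T)\big\rangle+I_\phi[v]-g(0)|v(T)|^2+g(0)|u(0)|^2.\tag{7}$$
The kernel $-g_\varepsilon'$ is nonnegative and has integral $g(0)$. So Lemma 5 gives
$$I_\phi[v]\le B_\phi[v]=kB_{g_\varepsilon}[v]+B_{-g_\varepsilon'}[v]\le kB_{g_\varepsilon}[v]+g(0)|v(T)|^2.\tag{8}$$
Insert (8) into (7) and complete the square:
$$M-g(0)|u(0)|^2\le\int_0^Tg_\varepsilon(T-s)\Big(2\langle v(s),z(T)\rangle-k|v(s)|^2\Big)\,ds\le\frac{G_\varepsilon}k\,|z(T)|^2.$$
Proposition 4 applies with $\mu=G/a<c^2/a$ and $\nu=0<\varkappa$. ∎

## 5. Types II and III

For type II we also need a crude bound that does not depend on signs. Put
$$\|h\|_*=\int_0^\infty(1+s)|h(s)|\,ds,\qquad N[f]=|f(0)|^2+\int_0^T|f'|^2\,dt.$$
Note that $N[v]\le F_0(0)+S/(2k)$. Therefore **an error $o(1)N[v]$ in the bound for $M$ does not affect Proposition 4.**

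**Lemma 6.** *For a kernel $h$ of any sign, $\big|I_h[f]-\bar h\,|f(T)|^2\big|\le2\|h\|_*N[f]$.*

*Proof.* Let $\Gamma(t)=\int_t^\infty h$. Integration by parts gives
$$h*f=\bar hf-\Gamma f(0)-\Gamma*f'.\tag{9}$$
Hence
$$I_h[f]-\bar h\,|f(T)|^2=-\bar h\,|f(0)|^2-2\int_0^T\Gamma\,\langle f(0),f'\rangle\,dt-2\int_0^T\langle\Gamma*f',f'\rangle\,dt.$$
Now use $2|\langle f(0),f'\rangle|\le|f(0)|^2+|f'|^2$, Young's convolution inequality, and the bounds $\|\Gamma\|_{L^\infty}\le\int|h|$ and $\|\Gamma\|_{L^1}\le\int s|h|$. ∎

**Proof of Theorem 2.** Put $\ell=\lambda-\varepsilon$ and $m=k-\ell$. Since $\lambda<a$, we have $m>0$ for small $\varepsilon$. Also $y=v'+\ell v$ and $z'=y'+mv'$, so
$$M=I_{g_\varepsilon}[y]+m\ell\,I_{g_\varepsilon}[v]+2m\int_0^T\langle g_\varepsilon*v',v'\rangle\,dt.$$
We bound the three terms in turn.

- The first is at most $G_\varepsilon|y(T)|^2$, by Lemma 5.
- The second is at most $m\ell G_\varepsilon|v(T)|^2+o(1)N[v]$. If $\lambda>0$, then $\ell>0$ for small $\varepsilon$, and Lemma 5 gives this with no error term. If $\lambda=0$, then $\ell=-\varepsilon$, and it follows from Lemma 6.
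- The third is at most $2mG_\varepsilon\int_0^T|v'|^2$, by Young's convolution inequality.

Expanding the squares shows that $|y|^2+m\ell|v|^2=\frac\ell k|z|^2+\frac mk|v'|^2$. Therefore
$$M\le\frac{\ell G_\varepsilon}k\,|z(T)|^2+\frac{mG_\varepsilon}k\,S+o(1)N[v].$$
Apply Proposition 4 with $\mu=\lambda G/a$ and $\nu=(a-\lambda)G/a$. The requirements $\mu<c^2/a$ and $\nu<\varkappa$ are exactly the two inequalities in (2). ∎

## 6. The critical case

**Proof of Theorem 3.** Since $c^2=ab$ and $w=u'+au$, equation (1) is the viscoelastic wave equation
$$w''+A(bw-g*w)=0.\tag{10}$$
Put
$$\sigma=c_0/2,\qquad\Gamma(t)=\int_t^\infty g,\qquad K=g-\sigma\Gamma.$$
By (K) we have $0\le\Gamma\le g/c_0$. Hence $0\le K\le g$ and
$$K'=g'+\sigma g\le-\sigma g\le-\sigma K.$$
So $K$ satisfies (K), with constant $\sigma$. Moreover $\bar K<G$, because $\Gamma$ is continuous and $\Gamma(0)=G>0$.

Define $x$ by $x'+\sigma x=w$ and $x(0)=0$. By (9), $g*x=Gx-\Gamma*x'$, so $g*w=\sigma Gx+K*x'$. Equation (10) becomes
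$$x'''+\sigma x''+A\big(bx'+\sigma(b-G)x-K*x'\big)=0.$$
This is (1) with memory of type II and with $(a,c^2,g)$ replaced by $(\sigma,\sigma(b-G),K)$. Condition (2) reads
$$0<\sigma(b-G)<\sigma(b-\bar K),$$
which holds. The initial datum of $x$ is $\big(0,\,w(0),\,w'(0)-\sigma w(0)\big)$. Theorem 2 therefore gives, for small $\varepsilon$,
$$|w(t)|^2+\|w'(t)\|^2\le C\big(|w(0)|^2+\|w'(0)\|^2\big)e^{-2\varepsilon t}.$$
By Section 2, $g\circ w$ obeys the same bound. Finally, (3) follows from
$$u(t)=e^{-at}u(0)+\int_0^te^{-a(t-s)}w(s)\,ds,\qquad u'=w-au,\qquad u''=w'-au'.\qquad∎$$

This completes the proof of all four theorems of [8].

## 7. Nonconvex kernels

The following statement contains the decay theorem of [3], whose hypotheses include that $(a-\delta)g-g'$ is nonincreasing for some $\delta>0$.

**Theorem 7.** *Let $w=u$, $\varkappa>0$ and $G<c^2$. Assume that $g$ is absolutely continuous and nonincreasing on $[0,\infty)$, that $0\le g(t)\le Ce^{-c_0t}$ for some $c_0>0$, and that $\phi_0=ag-g'$ is nonincreasing on $(0,\infty)$. Then $F_0+(-g')\circ u$ decays exponentially.*

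*Proof.* Section 2, Proposition 4 and identity (7) remain valid. So it suffices to prove (8) up to an error $o(1)N[v]$.

Extend $v$ by zero to negative times. For any integrable kernel $h$,
$$\bar h\,|v(T)|^2-B_h[v]=\int_0^\infty h(s)\,|v(T)-v(T-s)|^2\,ds.$$
By Cauchy–Schwarz, $|v(T)-v(T-s)|^2\le(1+s)N[v]$. Together with Lemma 6, this gives
$$\big|B_h[v]-\bar h\,|v(T)|^2\big|\le\|h\|_*N[v],\qquad\big|I_h[v]-B_h[v]\big|\le3\|h\|_*N[v].\tag{11}$$

Apply Lemma 5 to the kernels $\phi_0$ and $-g'$. Apply (11) to the differences $\phi-\phi_0$ and $g'-g_\varepsilon'$, the second of which has integral zero. By linearity,
$$I_\phi[v]\le B_\phi[v]+3\|\phi-\phi_0\|_*N[v],\qquad B_{-g_\varepsilon'}[v]\le g(0)|v(T)|^2+\|g'-g_\varepsilon'\|_*N[v].$$
Both norms tend to $0$ with $\varepsilon$, by (4) and dominated convergence. ∎
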